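\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Steady Euler System in Streamline Coordinates]
{Streamline Coordinates for Three-Dimensional Steady Euler System and a Short
Proof of Stability of Spherically Symmetric Subsonic Flows and Transonic Shocks}
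\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the steady full compressible Euler system in a spherical shell,
together with the Rankine--Hugoniot conditions, as a smooth equation between
H\"older spaces. Its linearization is a single scalar elliptic problem. The
stability theorems of Liu, Xu and Yuan for subsonic flows and transonic shocks
then follow from the implicit function theorem and a contraction, for every
background solution. We also show that the $C^4$ bound for the upstream flow in
their shock theorem must be assumed, or derived from smoother Cauchy data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the steady flow of a polytropic gas in the shell
$\cM=\{r_0<|x|<r_1\}\subset\R^3$. Let $u$, $p$, $\rho$ and $s$ be the velocity,
pressure, density and entropy. We normalize $s$ so that $p=(e^s\rho)^\gamma$,
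where $\gamma>1$. The sonic speed is $c=\sqrt{\gamma p/\rho}$, the enthalpy is
$h=c^2/(\gamma-1)$, and the Bernoulli constant is $E=\frac12|u|^2+h$. The Euler
system reads
\begin{equation}\label{euler}
\di(\rho u)=0,\qquad \di(\rho u\otimes u)+\nabla p=0,\qquad \di(\rho Eu)=0 .
\end{equation}
Where the flow is subsonic, that is, $|u|<c$, this system has both an elliptic
and a hyperbolic part. The usual approach separates the two parts and iterates
between them.

S.~Chen and Yuan \cite{ChY} did this for transonic shocks in a
three-dimensional duct. Liu, Xu and Yuan \cite{LXY} treated spherically
symmetric subsonic flows and transonic shocks in $\cM$. Their main results are
\cite[Theorems 4.1 and 5.1]{LXY} (we use the numbering of the arXiv version).
They derive a second order equation for the pressure and four transport
equations. On the shock-front they solve a div-curl system and impose a Venttsel
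condition. They also need a spectral assumption on the background shock, called
the S-Condition.

The closest later works are those of Weng and Xin \cite{WX2} on cylindrical
shocks and of Weng \cite{W} on spherical shocks in a hemispherical shell. They
need no S-Condition, and they obtain the same regularity for all flow variables.
Their method is the deformation-curl decomposition of \cite{WX1}, which is also
used in the recent papers \cite{WY,WZ}. It involves a transport equation for the
vorticity, a div-curl system enlarged by an auxiliary unknown, and a second order
boundary condition on the shock-front. These papers handle nozzle walls as well,
which do not occur here.

We give a proof of the two theorems of \cite{LXY} that uses none of these
devices. We label the streamlines by the points where they leave the shock-front.
This fixes the free boundary and makes $E$ and $s$ functions on $S^2$. The
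momentum equation then says that $\beta-\pi^*\beta$ is exact, where $\beta$ is
an explicit $1$-form and $\pi$ is the radial projection onto the front. The key
point is that $\beta$ can be chosen as regular as the velocity, because
$\dd\beta$ is a sum of products $\dd f\wedge\dd g$. The tangential jump
conditions fit into the same equation, and the front is the trace of the
potential. The whole problem becomes the zero set of a smooth map between
H\"older spaces. So only its first derivative has to be computed, and no higher
order term has to be written down or estimated. The main result is
Theorem~\ref{thmT}.

One assertion of \cite[Theorem 5.1]{LXY} needs a correction. It says that Cauchy
data which are $\varepsilon$-close to the background in $C^4$ give a supersonic
flow which is $O(\varepsilon)$-close in $C^4$. Proposition~\ref{propfocus} shows
that this is false. From that bound on the supersonic flow, which is the starting
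point of the proof in \cite{LXY}, we obtain all the remaining assertions.
Remark~\ref{remcompare} gives the exact comparison, including what we prove for
data that are only $C^4$.

Several ingredients are known. The formula for $\dd\beta$ is a steady,
non-isentropic version of Cauchy's invariants and Weber's transformation; see
\cite{FV,Se}. That Lagrangian variables make the Euler equations smooth goes back
to Ebin and Marsden \cite{EM}. Frisch and Zheligovsky \cite{FZ} exploit Cauchy's
invariants in H\"older spaces for unsteady incompressible flow. Streamline
coordinates were used for two-dimensional shocks by S.~Chen \cite{Ch} and by Li,
Xin and Yin \cite{LiXY}. For potential flow models the front is determined by a
potential in \cite{BF,CFe}. A nonlocal scalar problem like \eqref{nonlocal}
appears in \cite{LiXY,W,WX2}, and the observation that its signs make the
S-Condition unnecessary is due to \cite{W,WX2}. Our contribution is the nonlinear
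formulation and the short proof that it gives.

Section~\ref{sec2} sets up the streamline form of \eqref{euler}.
Section~\ref{sec3} applies it to subsonic flows and Section~\ref{sec4} to
transonic shocks; these two sections are independent of each other.
Section~\ref{sec5} is an appendix on the supersonic flow.

\section{A streamline form of steady Euler system}\label{sec2}

Fix $\alpha\in(0,1)$ and an integer $k\ge2$. The letter $j$ always stands for $1$
or $k$, and $\norm{\cdot}_{j,\alpha}$ is the $C^{j,\alpha}$ norm up to the
boundary. Constants depend only on $k,\alpha,\gamma,r_0,r_1$ and the background
solution. We write $x=ry$ with $r=|x|$ and $y\in S^2$. A vector at $x$ splits as
$w=w^0y+w'$ with $w'\perp y$, and $\Delta'$ is the Laplacian of $S^2$. Vector
fields are identified with $1$-forms by the Euclidean metric. Functions on $S^2$
are also regarded as functions of $x$ independent of $r$.

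\subsection{Some standard facts}

We describe the gas by the state $U=(u,E,s)$. Then $h=E-\frac12|u|^2$, and $p$
and $\rho$ are smooth functions of $U$ with
\begin{equation}\label{thermo}
\dd h=h\,\dd s+\frac{\dd p}{\rho},\qquad \dd\rho=\frac{\dd p}{c^2}-\rho\,\dd s .
\end{equation}
For $C^1$ flows, \eqref{euler} is equivalent to
\begin{equation}\label{euler2}
\di(\rho u)=0,\qquad u\cdot\nabla u+\frac{\nabla p}{\rho}=0,\qquad
u\cdot\nabla E=u\cdot\nabla s=0 .
\end{equation}
A \emph{symmetric flow} is a solution $\bar U=(\bar u(r)y,\bar E,\bar s)$ with
$\bar u>0$. The quantities $\bar E$, $\bar s$ and $r^2\bar\rho\bar u$ are
constant, and the Mach number $M=\bar u/\bar c$ satisfies
\begin{equation}\label{mach}
\frac{\dd M}{\dd r}=\frac{M\,(2+(\gamma-1)M^2)}{r\,(M^2-1)} .
\end{equation}
So $M$ decreases in a subsonic flow and increases in a supersonic one.

We use two facts about H\"older spaces. First, multiplication and the maps
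$f\mapsto\Psi(x,f)$, with $\Psi$ smooth, are smooth operations on
$C^{j,\alpha}$. Second, for maps $X,X_1,X_2$ in a bounded set of
$C^{j,\alpha}$,
\begin{equation}\label{comp}
\norm{f\circ X}_{j,\alpha}\le C\norm{f}_{j,\alpha},\qquad
\norm{f\circ X_1-f\circ X_2}_{1,\alpha}\le
C\norm{f}_{2,\alpha}\norm{X_1-X_2}_{1,\alpha}.
\end{equation}
The last bound follows by integrating $Df$ along the segment from $X_2$ to $X_1$,
after extending $f$ if necessary.

\subsection{Streamline coordinates}

Let $\Omega$ be the shell between two spheres $\Gamma_*=\{r=r_*\}$ and
$\Gamma_\sharp=\{r=r_\sharp\}$, either of which may be the inner one. Set
$\pi(x)=r_*y$. Let $\bar U$ be a symmetric flow that is subsonic on
$\overline\Omega$; it extends to a neighborhood of $\overline\Omega$. For a small
function $\xi$ on $S^2$, let $\Omega_\xi$ be the region between the surface
$\{r=r_*+\xi(y)\}$ and $\Gamma_\sharp$.

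We parametrize flows in $\Omega_\xi$ by small elements
\[
P=(w,\xi,\hat E,\hat s)\in\cP_j=
C^{j,\alpha}(\overline\Omega;\R^3)\times C^{j+1,\alpha}(S^2)\times
C^{j,\alpha}(S^2)^2 .
\]
Given $P$, define on $\overline\Omega$
\begin{gather}
R=r+\frac{r_\sharp-r}{r_\sharp-r_*}\,\xi,\qquad
Z=y+\int_{r_*}^r\frac{w'(ty)}{t\,\bar u(t)}\,\dd t,\qquad
Y=\frac{Z}{|Z|},\qquad X=RY,\label{defX}\\
\lambda=\frac{\p_rR}{\bar u(R)+w^0},\qquad u=\frac{\p_rX}{\lambda},\qquad
E=\bar E+\hat E,\qquad s=\bar s+\hat s .\label{defu}
\end{gather}
Since $\p_rZ=w'/(r\bar u)$, no derivative is lost in $\p_rX$. Hence all these
quantities are smooth maps from a neighborhood of $0$ in $\cP_j$ into
$C^{j,\alpha}$. At $P=0$ we have $X=x$ and $(u,E,s)=\bar U$. The deviations from
the background at the point $X$ are
\[
v=u-\bar u(R)Y,\qquad \hat p=p-\bar p(R),\qquad
\hat m=\rho u-(\bar\rho\bar u)(R)Y .
\]
The flow represented by $P$ is $U_P=(u,E,s)\circ X^{-1}$. Its streamlines are the
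curves $r\mapsto X(ry)$, and its Bernoulli constant and entropy are constant
along them.

\begin{lemma}\label{lemcoord}
{\rm(a)} If $P$ is small in $\cP_j$, then $X$ is a diffeomorphism of
$\overline\Omega$ onto $\overline{\Omega_\xi}$, and
$\norm{U_P-\bar U}_{j,\alpha}\le C\norm{P}_{\cP_j}$.

{\rm(b)} Let $U$ be a state in $\Omega_\xi$ whose Bernoulli constant and entropy
are constant along streamlines. If
$\sigma=\norm{\xi}_{2,\alpha}+\norm{U-\bar U}_{1,\alpha}$ is small, then $U=U_P$
for some $P=(w,\xi,\hat E,\hat s)$ with $\norm{P}_{\cP_1}\le C\sigma$.
\end{lemma}

\begin{proof}
1. The map $X$ is close to the identity in $C^{j,\alpha}$, so it is an embedding
with inverse bounded in $C^{j,\alpha}$. It sends $r_*y$ to $(r_*+\xi(y))y$, and
it maps $\Gamma_\sharp$ into, hence onto, itself. So $X(\Omega)$ is a connected
open set with boundary $\p\Omega_\xi$, and it equals $\Omega_\xi$. The estimate
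follows from \eqref{comp} and $U_P-\bar U=(v,\hat E,\hat s)\circ X^{-1}$.

2. For (b), extend the velocity $\tilde u$ of $U$ to a fixed neighborhood of
$\overline\Omega$, keeping it $O(\sigma)$-close to $\bar uy$ in $C^{1,\alpha}$.
With $R$ as in \eqref{defX}, solve the ordinary differential equation on $S^2$
\[
\p_rY=\frac{\p_rR}{R}\,\frac{\tilde u'}{\tilde u^0}(RY),\qquad Y|_{r=r_*}=y .
\]
Its right-hand side is $O(\sigma)$ in $C^{1,\alpha}$ as a function of $(r,y,Y)$.
By Gronwall's inequality for the variational equation, $Y-y$ is $O(\sigma)$ in
$C^{1,\alpha}$. By the equation itself, so is $\p_rY$. Put
\[
Z=\frac{Y}{Y\cdot y},\qquad w'=r\bar u\,\p_rZ,\qquad
w^0=\tilde u^0(RY)-\bar u(R).
\]
Here $w'\perp y$ because $Z\cdot y=1$. Then \eqref{defX} gives back $Y$, and
\eqref{defu} gives $u=\tilde u\circ X$. By Step~1, $X$ maps onto
$\overline{\Omega_\xi}$. The Bernoulli constant and entropy of $U$, composed with
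$X$, do not depend on $r$, and this defines $\hat E$ and $\hat s$.
\end{proof}

\subsection{The reduced system and its equivalence to Euler system}

The form $f\,\dd g$ is a primitive of $\dd f\wedge\dd g$, but it is one
derivative less regular than $g$. The Biot--Savart law gives a better primitive.

\begin{lemma}\label{lemB}
There is a bilinear map $\cB$, bounded from
$C^{j,\alpha}(\overline\Omega)^2$ to the $1$-forms of class
$C^{j,\alpha}(\overline\Omega)$ for both $j=1$ and $j=k$, such that
$\dd\cB(f,g)=\dd f\wedge\dd g$.
\end{lemma}

\begin{proof}
Extend $f$ and $g$ to functions supported in a fixed ball, by a radial reflection
of order $k$ and a cut-off. The field
$\omega=\nabla f\times\nabla g=\curl(f\nabla g)$ belongs to
$C^{j-1,\alpha}_c(\R^3)$ and is divergence free as a distribution. Put
$\cB(f,g)=\curl(-\Delta)^{-1}\omega$. The Newtonian potential gains two
derivatives in H\"older spaces \cite[Chapter 4]{GT}, and $\curl\cB(f,g)=\omega$.
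\end{proof}

Let $\tau=\int_{r_*}^r\lambda\,\dd r$ and $\eta=\int_{r_*}^r\lambda h\,\dd r$. At
$P=0$ the latter is $\bar\eta=\int_{r_*}^r(\bar h/\bar u)\,\dd r$. Define
\begin{align}
\beta&=v+\hat s\,\dd\bar\eta+\sum_{i=1}^3\cB(v_i,X_i-x_i)
+\cB(\hat s,\eta-\bar\eta)+\cB(\tau,\hat E),\label{defbeta}\\
Q&=\tr\big(D\hat m\,(DX)^{-1}\big).\label{defQ}
\end{align}
The maps $P\mapsto\beta\in C^{j,\alpha}$ and $P\mapsto Q\in C^{j-1,\alpha}$ are
smooth near $0\in\cP_j$, and they vanish at $P=0$.

\begin{theorem}\label{thmequiv}
Let $P$ be small in $\cP_1$. Then $U_P$ solves \eqref{euler} if and only if
\begin{equation}\label{reduced}
Q=0\qquad\text{and}\qquad \beta-\pi^*\beta=\dd\phi
\end{equation}
for some function $\phi$ that vanishes on $\Gamma_*$. In that case
$\norm{\phi}_{2,\alpha}\le C\norm{P}_{\cP_1}$.
\end{theorem}

\begin{proof}
1. Write $\tilde f=f\circ X^{-1}$. The last two equations of \eqref{euler2} hold
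by construction. Since $\di(\bar\rho\bar uy)=0$, the chain rule gives
$Q=(\di(\tilde\rho\tilde u))\circ X$. So $Q=0$ is the conservation of mass.

2. The field $\bar uy$ is a gradient, so
$\sum_i\dd v_i\wedge\dd X_i=\sum_i\dd u_i\wedge\dd X_i$. Lemma~\ref{lemB} now
gives
\[
\dd\beta=\sum_i\dd u_i\wedge\dd X_i+\dd s\wedge\dd\eta+\dd\tau\wedge\dd E .
\]
Contract this with $\p_r$. Using $\p_rX=\lambda u$, $\p_rE=\p_rs=0$ and
\eqref{thermo}, we get
\begin{align*}
\iota_{\p_r}\dd\beta
&=\p_ru\cdot\dd X+\lambda\,(\dd E-u\cdot\dd u-h\,\dd s)\\
&=\p_ru\cdot\dd X+\lambda\frac{\dd p}{\rho}
=\lambda\,X^*\Big(\tilde u\cdot\nabla\tilde u+\frac{\nabla\tilde p}{\tilde\rho}\Big).
\end{align*}
Thus the momentum equation is equivalent to $\iota_{\p_r}\dd\beta=0$.

3. In the coordinates $(r,y)$ every $C^1$ form $\beta$ satisfies
\[
\beta-\pi^*\beta=\dd\int_{r_*}^r\beta^0\,\dd r
+\int_{r_*}^r\iota_{\p_r}\dd\beta\,\dd r .
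\]
If $\iota_{\p_r}\dd\beta=0$, we take $\phi=\int_{r_*}^r\beta^0\,\dd r$. The bound
for $\phi$ follows from the one for $\dd\phi=\beta-\pi^*\beta$. Conversely,
\eqref{reduced} gives $\dd\beta=\pi^*\dd\beta$, and the contraction of this form
with $\p_r$ vanishes.
\end{proof}

\subsection{Linearization}

A dot denotes the derivative at $P=0$ in a direction $(w,\xi,0,\dot s)$. We write
$\dot p$ and $\dot m$ for the derivatives of $\hat p$ and $\hat m$. From
\eqref{defX} and \eqref{defu},
\[
v=w^0Y+(\bar u(R)+w^0)\frac{R}{\p_rR}\,\p_rY,\qquad\text{so}\qquad \dot v=w .
\]
In \eqref{defbeta} the last term vanishes when $\hat E=0$, and the other terms
containing $\cB$ are of second order. Therefore
\begin{equation}\label{linbeta}
\dot\beta=w+\dot s\,\frac{\bar h}{\bar u}\,\dd r .
\end{equation}
The quantities $\hat p$ and $\hat m$ are functions of $(X,v,\hat E,\hat s)$ that
vanish when $(v,\hat E,\hat s)=0$. So the variation of $X$ does not enter their
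derivatives, and $\dot Q=\di\dot m$. By \eqref{thermo},
\[
\dot p=-\bar\rho\,(\bar uw^0+\bar h\dot s),\qquad
\dot m=\bar\rho w+\bar u\Big(\frac{\dot p}{\bar c^2}-\bar\rho\dot s\Big)y .
\]
Eliminating $w$ by \eqref{linbeta}, we find
\begin{equation}\label{linm}
\dot p=-\bar\rho\bar u\,\dot\beta^0,\qquad
\dot m=\bar\rho\,\dot\beta'+\frac{a\dot\beta^0-b\dot s}{r^2}\,y,
\end{equation}
where
\[
a=r^2\bar\rho\,(1-M^2),\qquad
b=r^2\bar\rho\bar u\,\Big(1+\frac{1}{(\gamma-1)M^2}\Big).
\]
Since $r^2\bar\rho\bar u$ is constant and $M<1$ is decreasing,
\begin{equation}\label{signs}
a>0,\qquad b>0,\qquad \p_rb>0 .
\end{equation}
If $\dot\beta=\dd\Phi$, then \eqref{linm} yields
\begin{equation}\label{linQ}
r^2\dot Q=L\Phi-(\p_rb)\,\dot s,\qquad
L\Phi=\p_r(a\,\p_r\Phi)+\bar\rho\,\Delta'\Phi .
\end{equation}

The operator $L$ is uniformly elliptic, with smooth coefficients and no term of
order zero. We need the following classical consequence of Hopf's lemma and
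Schauder theory (\cite[Chapters 3 and 6]{GT}, \cite{ADN}).

\smallskip\noindent
(E) \emph{Let $f\in C^{j-1,\alpha}(\overline\Omega)$ and
$f_*,f_\sharp\in C^{j,\alpha}(S^2)$. Consider $L\Phi=f$ with $\p_r\Phi=f_\sharp$
on $\Gamma_\sharp$. On $\Gamma_*$ impose either $\Phi=0$ or
$\p_\nu\Phi+c_0\Phi=f_*$, where $\nu$ is the outer normal and $c_0>0$ is a
constant. Then there is exactly one solution in
$C^{j+1,\alpha}(\overline\Omega)$, and it depends continuously on the data.}

\subsection{A fixed point lemma}

The boundary data will be evaluated at points that depend on the unknown. This
operation is not smooth in $C^{k,\alpha}$, so we keep it apart as a map $G$.
Below, $\cX_k\subset\cX_1$, $\cD_k\subset\cD_1$ and $\cY_k\subset\cY_1$ are
Banach spaces with continuous inclusions, and closed balls of $\cX_k$ are closed
in $\cX_1$. For H\"older spaces the last property follows from the
Arzel\`a--Ascoli theorem.

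\begin{lemma}\label{lemfix}
For $j=1,k$, let $F:\cX_j\times\cD_j\to\cY_j$ be smooth near the origin, with
$F(0,0)=0$ and $\p_zF(0,0)$ an isomorphism. Suppose that
\begin{equation}\label{Gbounds}
\norm{G(z)}_{\cD_j}\le C_0\varepsilon,\qquad
\norm{G(z_1)-G(z_2)}_{\cD_1}\le C_0\varepsilon\norm{z_1-z_2}_{\cX_1}
\end{equation}
on fixed balls about $0$ in $\cX_j$ and $\cX_1$ respectively. Then there are
$\sigma_1,\varepsilon_0,C>0$, depending only on $F$, $C_0$ and these balls, with
the following property. For $\varepsilon\le\varepsilon_0$ the equation
$F(z,G(z))=0$ has exactly one solution with $\norm{z}_{\cX_1}\le\sigma_1$, and
this solution satisfies $\norm{z}_{\cX_k}\le C\varepsilon$.
\end{lemma}

\begin{proof}
The implicit function theorem with $j=1$ gives a small $\sigma_1$ and a Lipschitz
map $S$ with $S(0)=0$ such that, for small $g\in\cD_1$, the only zero of
$F(\cdot,g)$ in the ball $\norm{z}_{\cX_1}\le\sigma_1$ is $S(g)$. The same
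theorem with $j=k$, together with this uniqueness, gives
$\norm{S(g)}_{\cX_k}\le C_1\norm{g}_{\cD_k}$ for small $g\in\cD_k$. So for small
$\varepsilon$ the map $S\circ G$ is a contraction of that ball. It preserves the
closed subset $\{\norm{z}_{\cX_k}\le C_0C_1\varepsilon\}$, which therefore
contains the fixed point.
\end{proof}

\section{Stability of spherically symmetric subsonic flows}\label{sec3}

Let $\Gamma_0=\{r=r_0\}$ and $\Gamma_1=\{r=r_1\}$. We consider the boundary value
problem of \cite[Section 3]{LXY}.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
Problem (S): Find a solution of \eqref{euler} in $\cM$ with $p=p_0$ on
$\Gamma_0$, and with $E=E_1$, $s=s_1$, $u'=u_1'$ on $\Gamma_1$.}}
\medskip

\begin{theorem}\label{thmS}
Let $\bar U$ be any symmetric flow that is subsonic on $\overline\cM$. There are
$\varepsilon_0,\sigma_0,C>0$ such that, if
\[
\norm{(p_0-\bar p(r_0),\,E_1-\bar E,\,s_1-\bar s,\,u_1')}_{k,\alpha}
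\le\varepsilon\le\varepsilon_0,
\]
then Problem {\rm(S)} has a solution with
$\norm{U-\bar U}_{k,\alpha}\le C\varepsilon$. It is the only solution with
$\norm{U-\bar U}_{1,\alpha}\le\sigma_0$.
\end{theorem}

\begin{remark}
The case $k=3$ contains \cite[Theorem 4.1]{LXY}. The restriction
\cite[(4.1)]{LXY} on the Mach number is not needed.
\end{remark}

\begin{proof}
1. Take $r_*=r_1$, $r_\sharp=r_0$ and $\xi=0$. The unknown is
$z=(w,\Phi)\in C^{j,\alpha}\times C^{j+1,\alpha}$, with $\Phi=0$ on $\Gamma_1$.
The parameter is $g=(\hat E,\hat s,V,q)\in C^{j,\alpha}(S^2)$, where $V$ is a
tangent vector field and $q$ is a function. Set
\begin{align*}
F(z,g)&=\big(\beta-\pi^*\beta+\pi^*(v-V)-\dd\Phi,\ \ Q,\ \
\hat p|_{\Gamma_0}-q\big)\in C^{j,\alpha}\times C^{j-1,\alpha}\times C^{j,\alpha},\\
G(z)&=\big(E_1-\bar E,\ s_1-\bar s,\ u_1',\
(p_0-\bar p(r_0))\circ Y|_{\Gamma_0}\big).
\end{align*}
Then $F$ is smooth, $F(0,0)=0$, and \eqref{comp} gives \eqref{Gbounds}.

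If the first component of $F$ vanishes, applying $\pi^*$ to it gives
$\pi^*(v-V)=0$, that is, $u'=V$ on $\Gamma_1$. What remains of it is the second
equation of \eqref{reduced}. By Theorem~\ref{thmequiv} and
Lemma~\ref{lemcoord}, small zeros of $F(z,G(z))$ give solutions of Problem (S).
Conversely, every solution with $\norm{U-\bar U}_{1,\alpha}\le\sigma_0$ comes
from a zero with $\norm{z}_{\cX_1}\le C\sigma_0$.

2. Here $\dot s=0$ and $\dot\beta=w$, so
$\p_zF(0,0)z=(w-\dd\Phi,\ \di\dot m,\ \dot p|_{\Gamma_0})$. We eliminate $w$ by
the first component. By \eqref{linm} and \eqref{linQ}, what is left is problem
(E) with $\Phi=0$ on $\Gamma_*$. So $\p_zF(0,0)$ is an isomorphism, and
Lemmas~\ref{lemfix} and~\ref{lemcoord}(a) finish the proof.
\end{proof}

\section{Stability of spherically symmetric transonic shocks}\label{sec4}

\subsection{Transonic shock problem (T) and main result}

For a function $\psi:S^2\to(r_0,r_1)$, let $S^\psi=\{r=\psi(y)\}$, with unit
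normal $n$ pointing towards increasing $r$. Let $\cM^-_\psi$ and $\cM^+_\psi$ be
the parts of $\cM$ inside and outside $S^\psi$. A \emph{transonic shock solution}
$(U^-,U^+;\psi)$ consists of a supersonic $C^1$ solution $U^-$ of \eqref{euler}
in $\cM_\psi^-$ and a subsonic one $U^+$ in $\cM_\psi^+$, whose jumps across
$S^\psi$ satisfy
\begin{equation}\label{RH}
[\rho u_n]=0,\qquad[\rho u_nu+pn]=0,\qquad[\rho u_nE]=0,\qquad[p]>0 .
\end{equation}
Here $u_n=u\cdot n$ and $[f]=f^+-f^-$.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
Problem (T): Find a transonic shock solution with $U^-=U_0^-$ on $\Gamma_0$ and
$p^+=p_1$ on $\Gamma_1$.}}
\medskip

A \emph{background solution} $(\bar U^-,\bar U^+;r_b)$ is a transonic shock
solution that consists of two symmetric flows and a front $r=r_b\in(r_0,r_1)$. We
continue $\bar U^-$ to all of $\overline\cM$, and $\bar U^+$ slightly below
$r_b$. The supersonic flow is determined by its Cauchy data alone
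(Section~\ref{secsuper}), so we first regard it as given.

\begin{theorem}\label{thmT}
For every background solution there are $\varepsilon_0,\sigma_0,C>0$ with the
following property. Let $U^-$ solve \eqref{euler} in $\cM$, and let
\begin{equation}\label{hypT}
\norm{U^--\bar U^-}_{k,\alpha}+\norm{p_1-\bar p^+(r_1)}_{k,\alpha}
\le\varepsilon\le\varepsilon_0 .
\end{equation}
Then there is a transonic shock solution $(U^-,U^+;\psi)$ with $p^+=p_1$ on
$\Gamma_1$ and
\begin{equation}\label{estT}
\norm{\psi-r_b}_{k+1,\alpha}+\norm{U^+-\bar U^+}_{k,\alpha}\le C\varepsilon .
\end{equation}
The pair $(U^+,\psi)$ is unique in the class
\begin{equation}\label{classT}
\norm{\psi-r_b}_{2,\alpha}+\norm{U^+-\bar U^+}_{1,\alpha}\le\sigma_0 .
\end{equation}
\end{theorem}

Together with the facts recalled in Section~\ref{secsuper}, this gives the
following.

\begin{corollary}\label{corT}
If $\norm{U_0^--\bar U^-}_{H^{k+2}(\Gamma_0)}
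+\norm{p_1-\bar p^+(r_1)}_{k,\alpha}\le\varepsilon$ and $\varepsilon$ is small,
then Problem {\rm(T)} has a solution satisfying \eqref{estT} and
$\norm{U^--\bar U^-}_{k,\alpha}\le C\varepsilon$. It is the only solution in the
class \eqref{classT} with $U^-$ close to $\bar U^-$ in $C^1$.
\end{corollary}

\begin{remark}\label{remcompare}
Theorem 5.1 of \cite{LXY} assumes the S-Condition, and perturbations of size
$\varepsilon$ of $U_0^-$ in $C^4$ and of $p_1$ in $C^{3,\alpha}$. It asserts:
\begin{itemize}
\item[(i)] $\norm{U^--\bar U^-}_{C^4}\le C\varepsilon$;
\item[(ii)] existence, with perturbations of size $O(\varepsilon)$ of $\psi$ in
$C^{4,\alpha}$, of $p^+$ and $U^+|_{S^\psi}$ in $C^{3,\alpha}$, and of $U^+$ in
$C^{2,\alpha}$;
\item[(iii)] uniqueness among solutions that obey (i), and the bounds of (ii)
with one derivative less.
\end{itemize}
The bound (i) is quoted for all of $\cM$ from hyperbolic theory in
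\cite[Section 5.1.3]{LXY}, and (ii) and (iii) are deduced from it. Given this
bound, Theorem~\ref{thmT} with $k=3$ contains (ii) and (iii). It needs no
S-Condition, it gives $U^+\in C^{3,\alpha}$, and its uniqueness class is larger.

The bound (i) holds if $U_0^-$ is $\varepsilon$-close to the background in $H^6$.
By Proposition~\ref{propfocus} it does not follow from closeness in $C^4$. For
such data we do not claim (ii). Corollary~\ref{corT} with $k=2$ still gives
(iii), and a solution for which $\psi$ and $U^+$ obey the bounds required in
(iii).
\end{remark}

\subsection{Reformulation of Rankine--Hugoniot conditions}

We recall the classical shock relations \cite[Chapters III and IV]{CF}. Suppose
that $u_n^->c^-$, and put $t=(u_n^-/c^-)^2$. Then \eqref{RH} has exactly one
solution $U^+$, and it depends smoothly on $(U^-,n)$. For this solution $E$ and
the velocity tangent to the front do not jump, and
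\[
\frac{p^+}{p^-}=\frac{2\gamma t-\gamma+1}{\gamma+1},\qquad
\frac{\rho^-}{\rho^+}=\frac{(\gamma-1)t+2}{(\gamma+1)t}.
\]
Hence $[s]=\frac1\gamma\log(p^+/p^-)+\log(\rho^-/\rho^+)$ is a function
$\Sigma(t)$, and
\begin{equation}\label{Sigma}
\frac{\dd\Sigma}{\dd t}
=\frac{2(\gamma-1)(t-1)^2}{t\,(2\gamma t-\gamma+1)((\gamma-1)t+2)}>0
\qquad(t>1).
\end{equation}

\begin{lemma}\label{lemRH}
For $(U^-,U^+,n)$ near their background values on $r=r_b$, the conditions
\eqref{RH} are equivalent to
\begin{equation}\label{RH2}
[E]=0,\qquad[s]=\Sigma(t),\qquad[u]\times n=0,\qquad[\rho u_n]=0 .
\end{equation}
\end{lemma}

\begin{proof}
The solution of \eqref{RH} is near the background value and satisfies
\eqref{RH2}. The first three conditions in \eqref{RH2} fix all of $U^+$ except
$u_n^+$. With these components fixed, \eqref{thermo} gives
$\p(\rho u_n)/\p u_n=\rho(1-u_n^2/c^2)>0$. So \eqref{RH2} has no other solution
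nearby.
\end{proof}

\subsection{Problem (T) as a single equation}

We use Section~\ref{sec2} with $r_*=r_b$, $r_\sharp=r_1$ and $\bar U=\bar U^+$.
Let $\delta=\bar u^-(r_b)-\bar u^+(r_b)>0$. The unknown, the parameter and the
target space are
\begin{align*}
z=(w,\Phi)\in\cX_j&=C^{j,\alpha}(\overline\Omega;\R^3)\times
C^{j+1,\alpha}(\overline\Omega),\\
g=(V,q)\in\cD_j&=C^{j,\alpha}(S^2;\R^5)\times C^{j,\alpha}(S^2),\\
\cY_j&=C^{j,\alpha}(\overline\Omega;\R^3)\times
C^{j-1,\alpha}(\overline\Omega)\times C^{j,\alpha}(S^2)^2 .
\end{align*}
Given small $(z,g)$, we define the front and the state ahead of it by
\[
\xi=\frac{\Phi\circ\pi}{\delta},\qquad\psi=r_b+\xi,\qquad
(u_-,E_-,s_-)=\bar U^-(\psi y)+V .
\]
The normal $n$ of $S^\psi$ is of class $C^{j,\alpha}$. We build the first two
conditions of \eqref{RH2} into the construction by setting
\begin{equation}\label{defEs}
E=E_-,\qquad s=s_-+\Sigma\big((u_-\cdot n/c_-)^2\big).
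\end{equation}
Then $P=(w,\xi,E-\bar E,s-\bar s)\in\cP_j$ depends smoothly on $(z,g)$ and
vanishes at $(0,0)$. The third condition of \eqref{RH2} is the vanishing of the
$1$-form
\[
\theta=(u\circ\pi-u_-)\cdot\dd(\psi y),
\]
which is of class $C^{j,\alpha}$ and satisfies $\pi^*\theta=\theta$. Finally,
define $F=(F_1,F_2,F_3,F_4)$ and $G$ by
\begin{align*}
F_1&=\beta-\pi^*\beta+\theta-\dd(\Phi-\Phi\circ\pi),& F_2&=Q,\\
F_3&=\big((\rho u)|_{\Gamma_*}-\rho_-u_-\big)\cdot n,&
F_4&=\hat p|_{\Gamma_1}-q,
\end{align*}
\[
G(z)=\big((U^--\bar U^-)(\psi y),\ \ (p_1-\bar p(r_1))\circ Y|_{\Gamma_1}\big).
\]
The map $F:\cX_j\times\cD_j\to\cY_j$ is smooth near the origin, and $F(0,0)=0$.
By \eqref{comp} and \eqref{hypT}, the map $G$ satisfies \eqref{Gbounds}.

\begin{lemma}\label{lemone}
Let $\varepsilon$ and $\sigma_0$ be small. If $z$ is small in $\cX_1$ and
$F(z,G(z))=0$, then $(U^-,U_P;\psi)$ is a transonic shock solution with $p^+=p_1$
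on $\Gamma_1$. Every such solution in the class \eqref{classT} arises in this way
from some $z$ with $\norm{z}_{\cX_1}\le C\sigma_0$.
\end{lemma}

\begin{proof}
1. For $g=G(z)$, the state $(u_-,E_-,s_-)$ is the trace of $U^-$ on $S^\psi$.
Applying $\pi^*$ to $F_1=0$ gives $\theta=0$. Hence $F_1=F_2=0$ implies
\eqref{reduced} with $\phi=\Phi-\Phi\circ\pi$, and $U_P$ solves \eqref{euler} in
$\Omega_\xi=\cM^+_\psi$. The relations \eqref{defEs}, $\theta=0$ and $F_3=0$ are
exactly \eqref{RH2}, and $F_4=0$ is the exit condition. By smallness, $U^-$ is
supersonic and $U_P$ is subsonic.

2. Conversely, Lemma~\ref{lemcoord}(b) gives $U^+=U_P$ with $\xi=\psi-r_b$ and
$\norm{P}_{\cP_1}\le C\sigma_0$. Take $\phi$ from Theorem~\ref{thmequiv}, and put
$z=(w,\phi+\delta\xi)$. By Lemma~\ref{lemRH}, \eqref{defEs} holds with $g=G(z)$,
so $(z,G(z))$ determines this same $P$. The same lemma gives $\theta=0$ and
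$F_3=0$. Then \eqref{reduced} gives $F_1=F_2=0$, and the exit condition gives
$F_4=0$.
\end{proof}

\subsection{The linearized problem}

\begin{lemma}\label{lemiso}
The operator $\p_zF(0,0):\cX_j\to\cY_j$ is an isomorphism for $j=1,k$.
\end{lemma}

\begin{proof}
1. Put $g=0$. Then $\hat E=0$ and $u_-=\bar u^-(\psi)y$. Since
$y\cdot n=1+O(|\dd\xi|^2)$, \eqref{defEs} gives
\[
\dot s=\delta\kappa\,\xi=\kappa\,\Phi\circ\pi,\qquad
\kappa=\frac1\delta\,\frac{\dd}{\dd r}\Sigma\big(M^-(r)^2\big)\Big|_{r=r_b}.
\]
Here $M^-$ is the Mach number of $\bar U^-$, and $\kappa>0$ by \eqref{mach} and
\eqref{Sigma}. Next,
\[
\theta=(\bar u^+-\bar u^-)(\psi)\,\dd\psi+(v\circ\pi)\cdot\dd(\psi y),
\]
so $\dot\theta=-\delta\,\dd\xi+\pi^*w=-\dd(\Phi\circ\pi)+\pi^*\dot\beta$. Also,
$r^2\bar\rho\bar u$ is the same constant for $\bar U^-$ and $\bar U^+$, so
$F_3=\hat m|_{\Gamma_*}\cdot n$. Therefore
\[
\p_zF(0,0)z=\big(\dot\beta-\dd\Phi,\ \ \di\dot m,\ \ \dot m^0|_{\Gamma_*},\ \
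\dot p|_{\Gamma_1}\big).
\]

2. We solve $\p_zF(0,0)z=(f_1,f_2,f_3,f_4)$. The first equation is
$\dot\beta=\dd\Phi+f_1$. By \eqref{linbeta}, it determines $w\in C^{j,\alpha}$ in
terms of $\Phi$ and $f_1$. By \eqref{linm} and \eqref{linQ}, the other three
equations become
\begin{equation}\label{nonlocal}
\begin{cases}
L\Phi-\kappa\,(\p_rb)\,\Phi\circ\pi=f&\text{in }\Omega,\\
a\,\p_r\Phi-\kappa b\,\Phi=f_*&\text{on }r=r_b,\\
\p_r\Phi=f_\sharp&\text{on }r=r_1 .
\end{cases}
\end{equation}
Here $f\in C^{j-1,\alpha}$ and $f_*,f_\sharp\in C^{j,\alpha}$ are bounded linear
functions of $f_1,\dots,f_4$. On $r=r_b$ we have $\p_\nu=-\p_r$, so without the
term containing $\Phi\circ\pi$ this is problem (E). That term is a compact
operator from $C^{j+1,\alpha}$ to $C^{j-1,\alpha}$. By the Fredholm alternative,
it suffices to show that $\Phi=0$ when $f$, $f_*$ and $f_\sharp$ vanish.

3. Let $H$ be a spherical harmonic, with $-\Delta'H=\mu H$ and $\mu\ge0$. The
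function $\varphi(r)=\int_{S^2}\Phi(ry)H(y)\,\dd y$ satisfies
\[
\p_r(a\,\p_r\varphi)=\mu\bar\rho\,\varphi+\kappa\,(\p_rb)\,\varphi(r_b),\qquad
(a\,\p_r\varphi)(r_b)=\kappa\,(b\varphi)(r_b),\qquad\p_r\varphi(r_1)=0 .
\]
Suppose that $\varphi(r_b)\neq0$, say $\varphi(r_b)>0$. By \eqref{signs},
$a\,\p_r\varphi$ is positive at $r_b$, and it increases as long as $\varphi>0$.
Hence $\varphi$ and $\p_r\varphi$ stay positive up to $r_1$, which is a
contradiction. So $\varphi(r_b)=\p_r\varphi(r_b)=0$, and $\varphi\equiv0$ by
uniqueness for the Cauchy problem. Since $H$ is arbitrary, $\Phi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmT}}

By Lemma~\ref{lemiso}, we may apply Lemma~\ref{lemfix}. It gives a zero $z$ of
$F(z,G(z))$ with $\norm{z}_{\cX_k}\le C\varepsilon$, and no other zero with
$\norm{z}_{\cX_1}\le\sigma_1$. The corresponding $P$ satisfies
$\norm{P}_{\cP_k}\le C\varepsilon$. Lemmas~\ref{lemone} and~\ref{lemcoord}(a) now
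give existence and \eqref{estT}. The second part of Lemma~\ref{lemone} gives
uniqueness, once $\sigma_0$ is so small that $C\sigma_0\le\sigma_1$. \qed

\section{Appendix}\label{sec5}

This appendix concerns only the supersonic flow. It is not used in the proofs of
Theorems~\ref{thmS} and~\ref{thmT}.

\subsection{Existence of supersonic flow}\label{secsuper}

Where $u^0>c$, \eqref{euler} is a symmetric hyperbolic system for $(p,u,s)$ on
$S^2$, with $r$ as time. We quote the classical theory of such systems
(\cite[Chapter 10]{BS}, \cite[Chapter 16]{T}). If
$\norm{U_0^--\bar U^-}_{H^{k+2}(\Gamma_0)}\le\varepsilon$ and $\varepsilon$ is
small, then the Cauchy problem has a solution for $r_0\le r\le r_1$, and
\[
\sup_r\sum_{i=0}^{k+2}\norm{\p_r^i(U^--\bar U^-)}_{H^{k+2-i}(S^2)}
\le C\varepsilon .
\]
Moreover, two $C^1$ solutions near $\bar U^-$ with the same data agree in the
region between $\Gamma_0$ and a space-like surface. Every $S^\psi$ in the class
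\eqref{classT} is such a surface.

Thus each derivative of $U^--\bar U^-$ of order at most $k$ is bounded in $r$
with values in $H^2(S^2)\subset C^{0,\alpha}(S^2)$, and Lipschitz in $r$ with
values in $H^1(S^2)$. By interpolation it is $\alpha$-H\"older in $r$ with values
in $H^{2-\alpha}(S^2)\subset C^0(S^2)$. Hence
$\norm{U^--\bar U^-}_{k,\alpha}\le C\varepsilon$, and Corollary~\ref{corT}
follows from Theorem~\ref{thmT}.

\subsection{Failure of the $C^4$ estimate}

The next statement is an instance of the well-known focusing of multidimensional
waves; see Littman \cite{Li}.

\begin{proposition}\label{propfocus}
Let $r_2\in(r_0,r_1]$. There are no constants $C,\varepsilon_0>0$ such that all
smooth data with $\varepsilon=\norm{U_0^--\bar U^-}_{C^4(\Gamma_0)}\le
\varepsilon_0$ have a solution with $\norm{U^--\bar U^-}_{C^4}\le C\varepsilon$
in the shell $r_0\le r\le r_2$.
\end{proposition}

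\begin{proof}
1. Suppose that such constants exist. Take data $\bar U^-+\varepsilon V_0$ with
$V_0$ smooth, divide the estimate by $\varepsilon$, and let $\varepsilon\to0$. By
the Arzel\`a--Ascoli theorem and uniqueness for linear symmetric hyperbolic
systems, every smooth solution $V$ of the linearized Euler system satisfies
$\norm{V}_{C^4}\le C\norm{V|_{\Gamma_0}}_{C^4}$.

Let $L$ be the operator in \eqref{linQ}, formed with $\bar U^-$. Now $a<0$, so
$L$ is a wave operator. If $L\Phi=0$, then $V=(\nabla\Phi,0,0)$ solves the
linearized system. So when $\Phi=0$ and $\p_r\Phi=f$ on $\Gamma_0$, we have
$\norm{\p_r\Phi}_{C^4}\le C\norm{f}_{C^4}$.

2. Let $g\in C_c^\infty(\R^2)$. In normal coordinates $\zeta$ on $S^2$, take
$f=\ell^4g(\zeta/\ell)$. Rescale by $\zeta=\ell z$ and
$r=r_0+\ell t\sqrt{-a(r_0)/\bar\rho(r_0)}$, and let $\ell\to0$. By energy
estimates and finite speed of propagation, $\ell^{-4}\p_r\Phi$ converges in
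$C^\infty_{\rm loc}$ to the solution $W(t,z)$ of
\[
\p_t^2W=\Delta W,\qquad W|_{t=0}=g,\qquad \p_tW|_{t=0}=0 .
\]
Hence $|\Delta^2W(1,0)|\le C\sup|D^4g|$.

3. If $g$ is supported in the open unit disc, Poisson's formula gives
\[
\Delta^2W(1,0)=-\frac1{2\pi}\int g(z)\,\Delta^2(1-|z|^2)^{-3/2}\,\dd z .
\]
As $|z|\to1$, the kernel $\Delta^2(1-|z|^2)^{-3/2}$ is asymptotic to a positive
multiple of $(1-|z|)^{-11/2}$. Take $g=\mu^4\chi((1-|z|)/\mu)$, where
$\chi\in C_c^\infty(1,2)$ is nonnegative and not zero. As $\mu\to0$, $\sup|D^4g|$
stays bounded, while the integral grows like $\mu^{-1/2}$. This contradicts
Step~2.
\end{proof}

\end{document}
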